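\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\dist}[1]{|#1|_{\T}}

\begin{document}

\title[The Riesz--Raikov theorem below $L^2$]
{The Riesz--Raikov theorem below $L^2$: a martingale approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain proved that the averages $\frac1N\sum_{n<N}f(\theta^nx)$ converge
almost everywhere when $\theta>1$ is algebraic and $f$ is periodic and square
integrable. With the help of decreasing filtrations and of a diagonal
summation of details, we extend this to $f\in L^p$ for every $p>1$. For
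rational ratios, such as $\theta=3/2$, we obtain the convergence for every
integrable $f$, together with a weak type $(1,1)$ maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}

We start from a classical question about dilated functions. Given a real
number $\theta>1$ and an integrable function $f$ on $\T=\R/\Z$, is it true that
\begin{equation}\label{RR}
 \lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(\theta^nx)=\int_0^1f(t)\,dt
 \qquad\text{for a.e. }x\in\R\ ?
\end{equation}
For integer $\theta$ the answer is yes. This is the Riesz--Raikov theorem
\cite{Raikov,Riesz}, a case of Birkhoff's theorem. For other $\theta$, the
sequence $(\theta^nx \bmod 1)$ is not stationary and the ergodic theorem does
not apply.

Strong laws for lacunary dilates are known under regularity assumptions on
$f$; see Kac, Salem and Zygmund \cite{KSZ} and, for the associated series,
Cuny and Fan \cite{CF}. Erd\H os \cite{Erdos} showed that lacunarity alone is
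not enough. Without any regularity, the main result is due to Bourgain
\cite{B1,B2}: {\em \eqref{RR} holds if $\theta$ is algebraic and
$f\in L^2(\T)$.} Lootgieter \cite{Loot} extended it, still in $L^2$, to several
variables. Lesigne \cite{Lesigne} and Rio \cite{Rio} treated almost every
dilation, which gives no information on a prescribed one.

Bourgain's theorem leaves open whether the exponent $2$ can be lowered and, in
particular, whether the Riesz--Raikov theorem holds as it stands for a ratio
like $3/2$. We know of no earlier answer to either question. Put
$$
 M_\theta f(x)=\sup_{N\ge1}\frac1N\sum_{n=0}^{N-1}|f(\theta^nx)| .
$$
Our first result settles the problem for rational ratios.

\medskip
\noindent{\bf Theorem A.} {\it Let $\theta>1$ be rational or, more generally,
a root of a rational number. Then \eqref{RR} holds for every $f\in L^1(\T)$,
and
$$
 |\{x\in[0,1]:M_\theta f(x)>\lambda\}|\le \frac{C_\theta}{\lambda}\|f\|_1
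 \qquad(\lambda>0).
$$}

Integrability cannot be weakened: by truncation, the averages tend to
$+\infty$ a.e.\ when $f\ge0$ is not integrable. Our second result covers all
the ratios in Bourgain's theorem.

\medskip
\noindent{\bf Theorem B.} {\it Let $\theta>1$ be algebraic and $1<p<\infty$.
Then \eqref{RR} holds for every $f\in L^p(\T)$, and
$\|M_\theta f\|_{L^p(0,1)}\le C_{\theta,p}\|f\|_p$.}
\medskip

We do not decide the case $p=1$ for algebraic numbers having no rational power.

The guiding idea comes from \cite{CF}. There, the terms of a series are
expanded into martingale details, the details are regrouped along diagonals,
and Doob's inequality is applied on each diagonal. For dilated series the
filtration is dyadic, and a modulus of continuity makes the diagonals
summable. Since we have no regularity, we choose filtrations adapted to
$\theta$. In Theorem A, Doob's inequality is applied along a single diagonal,
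on which the index of the $\sigma$-field is proportional to the length of the
average. In Theorem B all the diagonals are needed, and their geometric decay
comes from the arithmetic of $\theta$.

Some other ideas are borrowed. Rota's theorem was brought into this circle of
problems by Bourgain \cite{B2}, and our splitting of frequencies according to
denominators is modelled on \cite{B3}. The passage from near-integers to exact
linear relations goes back to Pisot. Comparing ergodic averages with dyadic
martingales is a technique of \cite{JKRW}, and Proposition \ref{count} is a
relative of the upcrossing inequalities of Doob and Bishop \cite{Bishop}.

Section \ref{SectDec} contains two inequalities for general stationary
sequences. They yield Theorem A in Section \ref{SectRat}. Section
\ref{SectFreq} sets up the corresponding analysis for an irrational ratio, and
Theorem B is proved in Section \ref{SectAlg}.

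\smallskip
Throughout, $\|\cdot\|_p$ is the norm of $L^p(0,1)$, $e(t)=e^{2\pi it}$, and
$\dist{t}$ is the distance from $t$ to $\Z$. The spectrum of $g$ is the
support of $\widehat g$. Constants may depend on $\theta$ and $p$. We often
use that $\|g(\lambda\,\cdot)\|_p\le2\|g\|_p$ for $1$-periodic $g$ and
$\lambda\ge1$.

In both theorems, {\em it suffices to prove the maximal inequality on $[0,1]$
for one power $\vartheta=\theta^r$.} Indeed,
$$
 M_\theta f(x)\le\sum_{i<r}M_{\vartheta}f(\theta^ix),\qquad
 M_\vartheta f(\vartheta^mx)\le(m+1)M_\vartheta f(x).
$$
After considering also $f(-\,\cdot)$, this gives the inequality for $\theta$
on every bounded interval. Then \eqref{RR} follows by density, since it holds
for trigonometric polynomials by Weyl's theorem \cite{Weyl}.

\section{Analysis along a decreasing filtration}\label{SectDec}

Let $S$ be an invertible measure-preserving map of a probability space
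$(\Omega,\mathcal A,\P)$. Let $(\B_n)_{n\in\Z}$ be a decreasing filtration with
$S^{-1}\B_n=\B_{n+1}$, and let $F\ge0$ be integrable and $\B_0$-measurable. Fix
an integer $c\ge2$. For $j\ge0$ put
$$
 W_j=2^{-j}\sum_{-2^j\le n<0}F\circ S^n,\qquad
 W_j^+=W_j\circ S^{(c+1)2^j},\qquad
 U_j=\E(W_j\,|\,\B_{c2^j}).
$$
Thus $W_j^+$ is the average over $c2^j\le n<(c+1)2^j$. It is
$\B_{c2^j}$-measurable.

\subsection{A maximal inequality on the diagonal}

\begin{prop}\label{diag}
For every $\lambda>0$, $\ \P(\sup_jU_j>\lambda)\le4\,\E F/\lambda$.
\end{prop}

\noindent{\bf Proof.} Fix $J$ and give
$\widetilde\Omega=\Omega\times\{0,\dots,2^J-1\}$ the product of $\P$ and the
uniform probability. Put $\widetilde F(\omega,u)=F(S^u\omega)$. For a dyadic
interval of integers $I$, let $I_+=1+\max I$. For $j<J$ and
$(c-1)2^j<m\le c2^j$, let $\mathcal G_{j,m}$ be generated by the sets
$B\times I$, where $I$ is dyadic of length $2^{j+1}$ and $B\in\B_{I_++m}$.

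These $\sigma$-fields decrease in the lexicographic order of $(j,m)$. Indeed,
$m$ increases along this order because $c\ge2$, and $I_+$ does not decrease
when $I$ is replaced by its parent. On $\Omega\times I$,
$$
 \E(\widetilde F\,|\,\mathcal G_{j,m})
 =2^{-j-1}\sum_{i\in I}\E(F\circ S^i\,|\,\B_{I_++m}).
$$
Suppose that $u$ lies in the upper half of $I$. Then $(u-2^j,u]\subset I$, and
$m=u+1+c2^j-I_+$ is admissible. For this $m$, the above expression is at least
$\frac12U_j\circ S^{u+1}$.

Let $\tau$ be the first $j$ such that $U_j>\lambda$. For each $j<J$, half of
the $u$'s lie in the upper half of their interval of length $2^{j+1}$. So the
set where
$\max_{j,m}\E(\widetilde F|\mathcal G_{j,m})>\lambda/2$ has measure at least
$\frac12\sum_{j<J}\P(\tau=j)$. By Doob's inequality this measure is at most
$2\E F/\lambda$. Let $J\to\infty$. \hfill$\square$

\subsection{A summable bound for the remaining events}

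\begin{prop}\label{count}
For every $\lambda>0$,
$$
 \sum_{j\ge0}\P(W_j^+>4\lambda,\ U_j\le\lambda)\le C_c\,\E F/\lambda .
$$
\end{prop}

\noindent{\bf Proof.} On $\{U_j\le\lambda\}$ we have
$\P(W_j\le2\lambda\,|\,\B_{c2^j})\ge1/2$. Since $W_j^+$ is
$\B_{c2^j}$-measurable, the $j$-th term is at most $2\P(E_j)$, where
$E_j=\{W_j^+>4\lambda,\ W_j\le2\lambda\}$.

Let $\psi(t)=\min(t,3\lambda)$ and $\Psi_j=\E\psi(W_j)$. By concavity and
stationarity, $\Psi_j$ is nondecreasing, and $0\le\Psi_j\le\E F$. If
$0\le v\le2\lambda$ and $v'>4\lambda$, then
$$
 \psi\Big(\frac{v+v'}2\Big)\ge\frac{v+4\lambda}2
 =\frac{\psi(v)+\psi(v')}2+\frac\lambda2 .
$$
Choose $J$ with $2^J>c+1$. A shift of $W_{j+J}$ is the mean of the variables
$W_j\circ S^{i2^j}$, $0\le i<2^J$, and two of them are $W_j$ and $W_j^+$.
Grouping these two and using concavity, we get
$\Psi_{j+J}\ge\Psi_j+2^{-J}\lambda\P(E_j)$. Hence
$\sum_j\P(E_j)\le J2^J\E F/\lambda$. \hfill$\square$

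\medskip
\noindent{\bf Remark.} Proposition \ref{count} bounds a sum of probabilities,
and not only the probability of a union. It can therefore be transferred to a
sequence which resembles the stationary one at each scale separately.

\section{Convergence for rational ratios}\label{SectRat}

Let $\theta=a/b$ with $a>b\ge1$ coprime, and let $f\ge0$ be an integrable Borel
function. There is a stationary process $(t_n)_{n\in\Z}$ with values in $\T$
such that
\begin{equation}\label{law}
 (t_{m+i})_{0\le i\le L}\ \text{ has the law of }\
 (a^ib^{L-i}u)_{0\le i\le L},\qquad u\text{ uniform on }\T .
\end{equation}
These laws are consistent because $au$ and $bu$ are uniform. Note that
$bt_{n+1}=at_n$. We shall use Section \ref{SectDec} with the shift $S$,
$\B_n=\sigma(t_m:m\ge n)$ and $F=f(t_0)$.

\begin{lem}\label{rat}
Let $f_r(v)=a^{-r}\sum_{0\le k<a^r}f((v+k)/a^r)$.\\
\indent{\rm(1)} For $n<N$, $\ \E(f(t_n)|\B_N)=f_{N-n}(b^{N-n}t_N)$.\\
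\indent{\rm(2)} If $x$ is uniform on $[0,1]$ and $\theta^N\ge b^L$, the law of
$(\theta^{N+i}x\bmod1)_{0\le i\le L}$ is at most twice the law of
$(t_{N+i})_{0\le i\le L}$.
\end{lem}

\noindent{\bf Proof.} (1) Put $r=N-n$ and represent $(t_n,\dots,t_{N'})$,
$N'\ge N$, by \eqref{law}. Since $a$ and $b$ are coprime, $t_N,\dots,t_{N'}$
generate the same $\sigma$-field as $a^ru$. Given $a^ru$, the variable
$t_n=b^{N'-n}u$ is uniform on a coset of $a^{-r}\Z/\Z$. The conditional
expectation is thus $f_r(a^rt_n)=f_r(b^rt_N)$. Let $N'\to\infty$.

(2) We have $\theta^{N+i}x=a^ib^{L-i}u$ with $u=\theta^Nx/b^L$, and $u\bmod 1$
has density at most $2$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem A.} Choose an integer $c_0\ge2$ with
$\theta^{c_0}\ge b$, and fix an integer $c\in[c_0,2c_0)$. For $j\ge0$ write
$L=2^j$ and $N=cL$, so that $\theta^N\ge b^L$. Put
$$
 w_{c,j}(x)=\frac1L\sum_{N\le n<N+L}f(\theta^nx),\qquad
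 \Phi_j(v)=\frac1L\sum_{-L\le n<0}f_{N-n}(b^{N-n}v).
$$
By Lemma \ref{rat}\,(1), $U_j=\Phi_j(t_N)$. Now $\Phi_j(v)$ depends only on
$b^Nv\bmod1$, and we have both $b^Nt_N=a^Nt_0$ and $b^N\theta^Nx=a^Nx$. So
there is a function $\varphi_j$ on $\T$ such that
$$
 U_j=\varphi_j(t_0)\quad\text{and}\quad\Phi_j(\theta^Nx)=\varphi_j(x).
$$
As $t_0$ is uniform, Proposition \ref{diag} gives
$|\{x\in[0,1]:\sup_j\varphi_j(x)>\lambda\}|\le4\|f\|_1/\lambda$.

The event $\{w_{c,j}>4\lambda,\ \varphi_j\le\lambda\}$ is determined by
$(\theta^{N+i}x\bmod1)_{0\le i\le L}$. By Lemma \ref{rat}\,(2), its measure is
at most $2\P(W_j^+>4\lambda,\,U_j\le\lambda)$. Proposition \ref{count} now
shows that
$$
 |\{x\in[0,1]:\sup_jw_{c,j}(x)>4\lambda\}|\le C\|f\|_1/\lambda .
$$
The intervals $[c2^j,(c+1)2^j)$, for $c_0\le c<2c_0$ and $j\ge0$, partition
$[c_0,\infty)$. Hence
$M_\theta f(x)\le\sum_{n<c_0}f(\theta^nx)+2\sup_{c,j}w_{c,j}(x)$, and the
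theorem follows. \hfill$\square$

\section{Analysis along a filtration of frequencies}\label{SectFreq}

Let now $\theta>1$ be algebraic. We replace it by a power of minimal degree
$d$. Then no quotient of two distinct conjugates of $\theta$ is a root of
unity, for otherwise a further power would have smaller degree. If $d=1$,
Theorem B follows from Theorem A by interpolation with $L^\infty$. So we
assume $d\ge2$. By interpolation again, we may assume $1<p\le2$.

For an integer $D\ge1$ put $f^D(y)=f(Dy)$, and
$$
 A_jf(x)=2^{-j}\!\!\sum_{2^j\le n<2^{j+1}}\!\!f(\theta^nx),\qquad
 A_j^Dg(x)=A_jg(x/D).
$$
Thus $A_jf=A_j^Df^D$. Since $M_\theta f\le|f|+2\sup_jA_j|f|$, our task is to
bound $\sup_j|A_jf|$.

\subsection{The filtration and its smooth version}

Let $\kappa\ge2\theta$ be a large constant depending only on $\theta$. The
lower bounds it must satisfy appear in the proofs of Lemmas \ref{torsion} and
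\ref{shift}. For $l\ge0$ put $\delta_l=\kappa^{-2^l}$, so that
$\delta_{l+1}=\delta_l^2$, and
\begin{gather*}
 \M_l=\{k\in\Z:\dist{k\theta^i}\le\delta_l\text{ for }0\le i\le2^l\},\\
 r_l(k)=\exp\Big(-\delta_l^{-3}\sum_{i=0}^{2^l}
 \big(1-\cos2\pi k\theta^i\big)\Big).
\end{gather*}
The sets $\M_l$ decrease to $\{0\}$. The part of a function with spectrum in
$\M_l\setminus\M_{l+1}$ plays the role of its detail of order $l$. From
$8\dist{t}^2\le1-\cos2\pi t\le2\pi^2\dist{t}^2$ we get
\begin{equation}\label{cut}
 1-r_l\le C\delta_l^{1/2}\ \text{ on }\M_{l+1},\qquad
 r_l\le\delta_l\ \text{ outside }\M_l .
\end{equation}
Let $R_l$ be the Fourier multiplier with symbol $r_l$. It is the convolution
with a symmetric compound Poisson probability measure. The same is true of the
multipliers with symbols $r_0^{1/2}$ and $(r_{l'}/r_l)^{1/2}$, $l'>l$. We also
set $\M_l^D=\{k:Dk\in\M_l\}$, and we denote by $R_l^D$ the multiplier with
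symbol $r_l(Dk)$. Then $(R_l^Df)^D=R_lf^D$.

\begin{lem}\label{rota}
The operators $R_l$ satisfy the following estimates.\\
\indent{\rm(1)} $\|\sup_l|R_lf|\,\|_p\le C\|f\|_p$.\\
\indent{\rm(2)} If $f\ge0$ and $h\ge1$, then
$\sum_l\|(R_lf-4R_{l+h}f)_+\|_p^p\le Ch\|f\|_p^p$.\\
\indent{\rm(3)} If $(h_l)$ is a finite family and $h_l$ has spectrum in
$\M_{l-1}\setminus\M_{l+2}$, then
$$
 \Big\|\sup_j\Big|\sum_{l\ge j}h_l\Big|\,\Big\|_2^2\le C\sum_l\|h_l\|_2^2 .
$$
\end{lem}

\noindent{\bf Proof.} (1) Rota's theorem \cite{Rota} represents the sequence
$Q_0^*\cdots Q_l^*Q_l\cdots Q_0f$, for positive operators with
$Q_i1=Q_i^*1=1$, as a fixed conditional expectation of a reverse martingale.
This sequence therefore satisfies Doob's $L^p$ inequality. The $R_lf$ are of
this form.

(2) Let $\mu$ be the symmetric probability with
$\widehat\mu=(r_{l+h}/r_l)^{1/2}$. Put $g_0=R_lf$, $g_1=\mu*g_0$ and
$g_2=\mu*g_1=R_{l+h}f$. By convexity and homogeneity,
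$$
 (u-2v)_+^p\le C\big(u^p-v^p-pv^{p-1}(u-v)\big)\qquad(u,v\ge0).
$$
We apply this to the two terms on the right of
$$
 (g_0-4g_2)_+(x+z)\le\big(g_0(x+z)-2g_1(x)\big)_+
 +2\big(g_1(x)-2g_2(x+z)\big)_+
$$
and integrate against $dx\,d\mu(z)$. The terms $v^{p-1}(u-v)$ have integral
zero. Hence $\|(g_0-4g_2)_+\|_p^p\le C(\|g_0\|_p^p-\|g_2\|_p^p)$, and the sum
over $l$ telescopes.

(3) Let $H=\sum h_l$. A frequency belongs to at most three of the spectra, so
$\|H\|_2^2\le3\sum\|h_l\|_2^2$. We have
$\sum_{l\ge j}h_l-R_jH=\sum_l({\bf 1}_{l\ge j}-R_j)h_l$. By \eqref{cut}, the
symbol of ${\bf 1}_{l\ge j}-R_j$ is $O(\delta_j^{1/2})$ on the spectrum of
$h_l$ unless $|l-j|\le1$. Therefore
$\sum_j\|\sum_{l\ge j}h_l-R_jH\|_2^2\le C\sum_l\|h_l\|_2^2$. It remains to
apply (1) to $H$. \hfill$\square$

\subsection{Comparison with an ergodic average}

\begin{lem}\label{beta}
Suppose that $D\le\theta^{2^{j_0}}$, and let $(g_j)_{j\ge j_0}\subset L^p(\T)$.
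With a constant independent of $D$,
$$
 \Big\|\sup_{j\ge j_0}|A_j^Dg_j|\Big\|_p\le C\Big\|\sup_{j\ge j_0}|g_j|\Big\|_p
 +C\sum_{j\ge j_0}\ \sum_{0\le i<2^{j+1}}\|g_j(\cdot+\theta^i)-g_j\|_p .
$$
\end{lem}

\noindent{\bf Proof.} Let $Ty=\theta y-[\theta y]$ on $[0,1)$. By R\'enyi
\cite{Renyi}, $T$ preserves a probability whose density is bounded above and
away from zero. With $y_m=T^my$ we have
$$
 g(\theta^ny)-g(T^ny)=\sum_{m=0}^{n-1}\Big(g(\theta^{n-m}y_m)
 -g\big(\theta^{n-m}y_m-[\theta y_m]\,\theta^{n-m-1}\big)\Big).
$$
The variables $\theta^{n-m}y_m\bmod1$ have uniformly bounded densities, and
$[\theta y_m]$ takes only the values $0,\dots,[\theta]$. Hence
\begin{equation}\label{orbit}
 \|g(\theta^n\cdot)-g\circ T^n\|_p
 \le C\sum_{0\le i<n}\|g(\cdot+\theta^i)-g\|_p .
\end{equation}
Let $n_0\le2^{j_0}$ be the largest integer with $\theta^{n_0}\le D$. When $x$
is uniform on $[0,1)$, the variable $y=\theta^{n_0}x/D$ lies in $[0,1)$ and has
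density at most $\theta$. Moreover $A_j^Dg_j(x)$ is the mean of
$g_j(\theta^ny)$ over $2^j$ values of $n\in[0,2^{j+1})$. We replace
$\theta^ny$ by $T^ny$, using \eqref{orbit}, and apply the maximal ergodic
inequality for $T$ to $\sup_j|g_j|$. \hfill$\square$

\begin{prop}\label{positive}
Suppose that $D\le\theta^{2^{j_0}}$ and $0\le h\le j_0$. Then
$$
 \Big\|\sup_{j\ge j_0}|A_jR^D_{j-h}f|\Big\|_p\le C(h+1)\|f\|_p ,
$$
where $C$ does not depend on $D$, $j_0$ or $h$.
\end{prop}

\noindent{\bf Proof.} We may assume $f\ge0$. Put $g_j=R_{j+1}f^D$ and
$e_j=(R_{j-h}f^D-4g_j)_+$. Then
$$
 \sup_jA_jR^D_{j-h}f\le4\sup_jA_j^Dg_j+\Big(\sum_j(A_j^De_j)^p\Big)^{1/p}.
$$
Since $\|A_j^De_j\|_p\le2\|e_j\|_p$, Lemma \ref{rota}\,(2) controls the last
term. For $i\le2^{j+1}$, the symbol $r_{j+1}(k)(e(k\theta^i)-1)$ is
$O(\delta_{j+1})$, by \eqref{cut} and the definition of $\M_{j+1}$. The
corresponding operator has norm at most $2$ on $L^1$. By interpolation,
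$\|g_j(\cdot+\theta^i)-g_j\|_p\le C\delta_{j+1}^{2-2/p}\|f\|_p$. We conclude by
Lemma \ref{beta} and Lemma \ref{rota}\,(1). \hfill$\square$

\section{Convergence for algebraic ratios}\label{SectAlg}

Proposition \ref{positive} bounds the averages of a smoothed function. We now
show that what the smoothing removes is small in $L^2$, with geometric decay
along the diagonals.

\subsection{Arithmetic of the frequencies}

Let $\sum_{r=0}^dp_rX^r$ be the primitive minimal polynomial of $\theta$ over
$\Z$. Let $\OO$ be the ring of integers of $K=\Q(\theta)$, with a $\Z$-basis
$\omega_1,\dots,\omega_d$. For $u\in\OO$, let $\langle u\rangle$ be the sum of
the absolute values of its coordinates.

Suppose that $\theta^{i_1},\dots,\theta^{i_d}$ is a $\Q$-basis of $K$. By
Cramer's rule we can fix a positive integer $\Delta=\Delta(i_1,\dots,i_d)$ such
that each $\Delta\omega_m$ is an integer combination of the $\theta^{i_r}$,
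with $\Delta$ and the coefficients at most $e^{C(1+\max|i_r|)}$. Put $D_0=1$.
For $s\ge1$, let $D_s$ be the product of the $\Delta(i_1,\dots,i_d)$ over all
such tuples with $\max|i_r|<2^s$. Then $D_{s-1}$ divides $D_s$, and
$\log D_s\le C2^{(d+1)s}$. We fix an integer $\Gamma\ge d+2$ so large that,
for all $s\ge1$,
\begin{equation}\label{Gamma}
 D_s\le\theta^{2^{\Gamma s}},\qquad D_s\delta_{\Gamma s}\le\tfrac12,\qquad
 d(1+\log_2D_s)\le2^{\Gamma s}.
\end{equation}

We shall use Schmidt's theorem \cite{Schmidt}: a nonzero linear recurrence
sequence of order $d$, no two of whose distinct characteristic roots have a
root of unity as quotient, has at most $Z=Z(d)$ zeros. Apply it to
$n\mapsto{\rm Tr}_{K/\Q}(\xi\theta^{-n})$ for $\xi\in K^*$. It shows that
{\em any set of more than $Z$ powers of $\theta$ spans $K$ over $\Q$.}

\begin{lem}\label{single}
Let $s,l\ge0$ and $j\ge\Gamma s$. If the spectrum of $g\in L^2(\T)$ does not
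meet $\M_l^{D_s}$, then for every interval $I$ of length $1$,
$$
 \|A_jg\|_{L^2(I)}^2\le C(2^{-s}+2^{l-j})\|g\|_2^2 .
$$
\end{lem}

\noindent{\bf Proof.} We may assume that $s$ and $j-l$ are larger than any
given constant, since otherwise the bound is trivial. We may also assume that
$g$ is a trigonometric polynomial. Put $N=2^j$, $q=2^s$ and $D=D_s$.

For real $y$, let $\Lambda$ be the set of $n\in[N,2N)$ for which some integer
$k_n$, necessarily unique, satisfies $|k_n\theta^n-y|\le1/2$. We claim that,
uniformly in $y$,
\begin{equation}\label{mult}
 \#\{n\in\Lambda:k_n\notin\M_l^D\}\le C(N/q+2^l).
\end{equation}
This implies the lemma. Indeed, take a translate $w$ of a fixed nonnegative
Schwartz function, with $w\ge1$ on $I$ and $\widehat w$ supported in
$[-\frac12,\frac12]$. Then
$$
 \int w|A_jg|^2\le\frac C{N^2}
 \sum_{|k\theta^n-k'\theta^{n'}|\le1/2}|\widehat g(k)|\,|\widehat g(k')|
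 \le\frac CN\Big(\frac Nq+2^l\Big)\|g\|_2^2 ,
$$
where $n,n'$ run over $[N,2N)$, and the last step is Schur's test with
\eqref{mult}.

To prove the claim, note that $|y\theta^{-n}-k_n|\le\theta^{-N}$ for
$n\in\Lambda$. Cut $[N,2N)$ into blocks of length $q$, and call a block
{\em rich} if it contains more than $Z$ elements of $\Lambda$. The other blocks
contribute at most $ZN/q$ to \eqref{mult}. If $n$ lies in a rich block, this
block contains $n_1,\dots,n_d\in\Lambda$ such that the $\theta^{n-n_r}$ form a
basis of $K$. By the definition of $D$,
\begin{equation}\label{rich}
 \dist{Dy\theta^{-n}u}\le De^{Cq}\theta^{-N}\langle u\rangle\qquad(u\in\OO).
\end{equation}

Next, for $0\le i\le m$ and $m\ge1$ we can write
\begin{equation}\label{split}
 \theta^i=u+\theta^mu',\qquad u,u'\in\OO,\qquad
 \langle u\rangle+\langle u'\rangle\le e^{Cm}.
\end{equation}
Indeed, $\theta^i\in\OO+\theta^m\OO$, as one checks on each valuation. To get
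the bound, reduce $u'$ modulo $p_d^m\OO$. This keeps $u$ integral, because
$p_d\theta\in\OO$.

Suppose now that $n\in\Lambda$, that $n$ and $n-m$ both lie in rich blocks, and
that $2^l\le m\le\varepsilon N$. Here $\varepsilon$ is a small negative power
of $2$ depending only on $\theta$. By \eqref{split}, and by \eqref{rich} at $n$
and at $n-m$,
$$
 \dist{Dk_n\theta^i}\le De^{C(q+m)}\theta^{-N}\le\theta^{-N/2}\le\delta_l
 \qquad(0\le i\le2^l).
$$
The second inequality holds because $\varepsilon$ is small and
$\log D+q\le Cq^{d+1}\le CN/q$. The third holds because $j-l$ is large. Thus
$k_n\in\M_l^D$.

Finally, cut $[N,2N)$ into $1/\varepsilon$ intervals of length
$\varepsilon N$; each is a union of blocks. In each of them, an
$n\in\Lambda$ which lies in a rich block and has $k_n\notin\M^D_l$ is at
distance less than $2^l$ from the beginning of the first rich block. This
proves \eqref{mult}. \hfill$\square$

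\begin{lem}\label{torsion}
Let $s\ge1$, $D=D_s$, $D'=D_{s-1}$ and $l\ge\Gamma s$. Then
$$
 \M_{l+1}^{D'}\subset\M_l^D,\qquad
 \M_{l+1}^D\cap\M_{\Gamma s}^{D'}\subset\M_l^{D'} .
$$
\end{lem}

\noindent{\bf Proof.} The first inclusion follows from
$D\delta_{l+1}\le\delta_l$. Let $k\in\M_{l+1}^D\cap\M^{D'}_{\Gamma s}$, and let
$a_i$ be the integer nearest to $Dk\theta^i$, for $0\le i\le L=2^{l+1}$. For
$0\le i\le L-d$, the integer $\sum_rp_ra_{i+r}$ is $O(\delta_{l+1})$. It
vanishes, since $\kappa$ is large. Put $t=D/D'$. For $i<d$, the distance from
$a_i$ to $t\Z$ is at most $\delta_{l+1}+t\delta_{\Gamma s}<1$. So $t$ divides
$a_0,\dots,a_{d-1}$.

Let $\ell$ be a prime factor of $t$. The minimal polynomial is nonzero modulo
$\ell$, so the recurrence shows that $\ell$ divides $a_i$ for all $i\le L-d$.
Divide these terms by $\ell$ and repeat with $t/\ell$. After at most $\log_2D$
steps we find that $t$ divides $a_i$ for $i\le L-d\log_2D$. By \eqref{Gamma}
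this covers all $i\le2^l$. For these $i$ we get
$\dist{D'k\theta^i}\le\delta_{l+1}$. \hfill$\square$

\medskip
For $k\in\M_l$ and $0\le i\le2^l$, let $k[i]$ be the integer nearest to
$k\theta^i$. The map $k\mapsto k[i]$ is injective on $\M_l$. For $G$ with
spectrum in $\M_l$, put $V_iG(y)=\sum_k\widehat G(k)e(k[i]y)$. The next lemma
says that $V_i$ imitates the dilation by $\theta^i$, and that it changes the
order of a detail by at most one.

\begin{lem}\label{shift}
Let $2^l\ge d$ and $0\le i\le2^{l-1}$.\\
\indent{\rm(1)} If $G$ has spectrum in $\M_l$ and
$1\le\lambda\le\delta_l^{-1}$, then
$$
 \|G(\lambda\theta^i\,\cdot)-(V_iG)(\lambda\,\cdot)\|_2
 \le C\lambda\delta_l\|G\|_2 .
$$
\indent{\rm(2)} If $k\in\M_l\setminus\M_{l+1}$, then
$k[i]\in\M_{l-1}\setminus\M_{l+2}$.
\end{lem}

\noindent{\bf Proof.} (1) Write $k\theta^i=k[i]+\eta_k$ with
$|\eta_k|\le\delta_l$, and expand $e(\eta_k\lambda y)-1$ in powers of $y$. The
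term of order $r\ge1$ is $y^r$ times a $1$-periodic function of $\lambda y$.
Its norm is at most $2(2\pi\lambda\delta_l)^r\|G\|_2/r!$.

(2) For $n\le2^{l-1}$ we have
$\dist{k[i]\theta^n}\le(1+\theta^n)\delta_l\le\delta_{l-1}$. So
$k[i]\in\M_{l-1}$.

Suppose that $k[i]\in\M_{l+2}$. For $0\le n\le i$, the number
$p_0^i\theta^{n-i}$ is an integer combination of $1,\theta,\dots,\theta^{d-1}$
with coefficients at most $e^{Ci}$. Hence
$\dist{p_0^ik[i]\theta^{n-i}}\le e^{C(i+1)}\delta_{l+2}$. The nearest integer
here is $p_0^ik[n]$, because
$|p_0|^i\,|k[i]\theta^{n-i}-k[n]|\le2|p_0|^i\delta_l<1/2$ for large $\kappa$.
Consequently
$$
 |k[i]\theta^{n-i}-k[n]|\le e^{C(i+1)}\delta_{l+2}\qquad(0\le n\le i).
$$
The case $n=0$ bounds $|k[i]\theta^{-i}-k|$. For $i\le n\le2^{l+1}$ we have
$\dist{k[i]\theta^{n-i}}\le\delta_{l+2}$ by assumption. So, for all
$0\le n\le2^{l+1}$ and large $\kappa$,
$$
 \dist{k\theta^n}\le(1+\theta^n)e^{C(i+1)}\delta_{l+2}\le\delta_{l+1}.
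$$
This contradicts $k\notin\M_{l+1}$. \hfill$\square$

\subsection{Estimates on one diagonal}

For $s\ge0$ and $j\ge3\Gamma s$ we define
$$
 T_{0,j}=A_jR_j,\qquad
 T_{s,j}=A_j\big(R_{j-s}^{D_s}-R_{j-s+1}^{D_{s-1}}\big)\quad(s\ge1).
$$
Our aim is an $L^2$ bound for $\sup_j|T_{s,j}f|$ which decays geometrically in
$s$. In this subsection $s\ge1$, $D=D_s$ and $D'=D_{s-1}$. Let $\Pi_l$ be the
orthogonal projection onto the functions with spectrum in $\M_l^D$. We first
deal with the frequencies which contribute at many scales $j$.

\begin{lem}\label{decay}
If the spectrum of $g$ does not meet $\M^{D'}_{\Gamma s}$, then
$$
 \Big\|\sup_{j\ge3\Gamma s}|A_j\Pi_{j+2}g|\Big\|_2\le C2^{-s/2}\|g\|_2 .
$$
\end{lem}

\noindent{\bf Proof.} We may assume that $g$ is a trigonometric polynomial;
note that $\widehat g(0)=0$. For $l\ge3\Gamma s+2$, consider the details
$g_l=(\Pi_l-\Pi_{l+1})g$. The function $g_l^D$ has spectrum in
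$\M_l\setminus\M_{l+1}$. Put
$$
 a=(\Gamma+1)s,\qquad V=2^{-a}\!\!\sum_{2^a\le i<2^{a+1}}\!\!V_i,\qquad
 h_l=Vg_l^D .
$$
By Lemma \ref{shift}\,(2), $h_l$ has spectrum in $\M_{l-1}\setminus\M_{l+2}$.
By Lemma \ref{shift}\,(1) with $\lambda=1$, it is within
$C\delta_l\|g_l\|_2$ of $(A_ag_l)(D\,\cdot)$ in $L^2(0,1)$. Apply Lemma
\ref{single}, with $(s-1,\Gamma s,a)$ in place of $(s,l,j)$, on each of the $D$
unit intervals of $[0,D]$. This gives $\|h_l\|_2\le C2^{-s/2}\|g_l\|_2$.

Put $H_j=\sum_{l\ge j+2}h_l$. By Lemma \ref{rota}\,(3) and the orthogonality of
the $g_l$,
$$
 \Big\|\sup_j|H_j|\Big\|_2\le C2^{-s/2}\|g\|_2 .
$$
The spectrum of $H_j$ lies in $\M_{j+1}$. Hence
$\|H_j(\cdot+\theta^i)-H_j\|_2\le2\pi\delta_{j+1}\|H_j\|_2$ for $i\le2^{j+1}$.
Lemma \ref{beta} now gives $\|\sup_j|A_j^DH_j|\,\|_2\le C2^{-s/2}\|g\|_2$.

It remains to compare $A_j^DH_j$ with $A_j\Pi_{j+2}g=A_j^DG$, where
$G=(\Pi_{j+2}g)^D$. We have $H_j=VG$. Use Lemma \ref{shift}\,(1) with
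$\lambda=\theta^n/D$, $2^j\le n<2^{j+1}$. It shows that $A_j^DV_iG$ is within
$C\delta_{j+1}\|g\|_2$ of the mean of $G(\theta^{n+i}x/D)$ over these $n$.
Shifting the range of summation by $i<2^{a+1}$ costs at most
$C2^{a-j}\|g\|_2$. Therefore
$$
 \sum_{j\ge3\Gamma s}\|A_j\Pi_{j+2}g-A_j^DH_j\|_2
 \le C\sum_{j\ge3\Gamma s}(\delta_{j+1}+2^{a-j})\|g\|_2\le C2^{-s}\|g\|_2 .
 \eqno\square
$$

\begin{prop}\label{L2}
For $s\ge1$,
$\ \|\sup_{j\ge3\Gamma s}|T_{s,j}f|\,\|_2\le C\sqrt s\,2^{-s/2}\|f\|_2$.
\end{prop}

\noindent{\bf Proof.} Let $m_j(k)=r_{j-s}(Dk)-r_{j-s+1}(D'k)$, and let $\chi_j$
be the indicator of $\M_{j+2}^D\setminus\M_{\Gamma s}^{D'}$. Lemma \ref{decay}
gives the required bound when $m_j$ is replaced by $\chi_j$. We claim that
$|m_j-\chi_j|\le C\delta_{j-s}^{1/2}$ outside the set
$$
 \Sigma_j=\M^D_{j-s}\setminus\big(\M^D_{j+2}\cup\M^{D'}_{j-s+2}\big).
$$
There are three cases. In each we use Lemma \ref{torsion} and \eqref{cut}, and
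``close'' means within $C\delta_{j-s}^{1/2}$.
\begin{itemize}
\item If $k\in\M^{D'}_{j-s+2}$, then $k\in\M^D_{j-s+1}$. Both terms of $m_j(k)$
are close to $1$, and $\chi_j(k)=0$.
\item If $k\notin\M^D_{j-s}$, then $k\notin\M^{D'}_{j-s+1}$. Both terms are
close to $0$, and $\chi_j(k)=0$.
\item If $k\in\M^D_{j+2}\setminus\M^{D'}_{j-s+2}$, then
$k\notin\M^{D'}_{j+1}$, and hence $k\notin\M^{D'}_{\Gamma s}$. The first term
is close to $1$, the second is close to $0$, and $\chi_j(k)=1$.
\end{itemize}

On $\Sigma_j$ we have $|m_j-\chi_j|\le2$, and we may apply Lemma \ref{single}
with $(s-1,j-s+2)$ in place of $(s,l)$. Let $f_j$ be the function with Fourier
coefficients $(m_j-\chi_j)\widehat f$. We obtain
$$
 \|A_jf_j\|_2^2\le C2^{-s}\sum_{k\in\Sigma_j}|\widehat f(k)|^2
 +C\delta_{j-s}\|f\|_2^2 .
$$
An integer belongs to $\Sigma_j$ for at most $s+2$ values of $j$. Hence
$\sum_{j\ge3\Gamma s}\|A_jf_j\|_2^2\le Cs2^{-s}\|f\|_2^2$. \hfill$\square$

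\subsection{Proof of Theorem B}

Let $\sigma=\sigma(j)=[j/(3\Gamma)]$. By telescoping,
$$
 A_j=\sum_{s=0}^{\sigma}T_{s,j}+Y_j,\qquad
 Y_j=A_j\big({\rm Id}-R^{D_\sigma}_{j-\sigma}\big).
$$
Regrouping the terms along the diagonals, we get
\begin{equation}\label{final}
 \sup_j|A_jf|\le\sum_{s\ge0}\ \sup_{j\ge3\Gamma s}|T_{s,j}f|
 +\sum_{j\ge0}|Y_jf| .
\end{equation}

Fix $p_1$ with $1<p_1<p$. By Proposition \ref{positive} and \eqref{Gamma}, the
$s$-th maximal operator in \eqref{final} has norm $O(s+1)$ on $L^{p_1}$ and on
$L^p$. For $s\ge1$, its norm on $L^2$ is $O(\sqrt s\,2^{-s/2})$, by Proposition
\ref{L2}. By interpolation, its norm on $L^p$ is $O(2^{-\gamma s})$ for some
$\gamma>0$.

To estimate $Y_j$, we split the frequencies according to whether they belong
to $\M^{D_\sigma}_{j-\sigma+1}$. We use \eqref{cut} for those which do, and
Lemma \ref{single} for the others. This gives
$\|Y_jf\|_2\le C2^{-\sigma/2}\|f\|_2$. Also $\|Y_jf\|_1\le4\|f\|_1$. So the
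norms of the $Y_j$ on $L^p$ decay geometrically in $j$.

Both series in \eqref{final} thus converge in $L^p$, and
$\|\sup_j|A_jf|\,\|_p\le C\|f\|_p$. \hfill$\square$

\medskip
\noindent{\bf Remark.} The denominators $D_s$ are what separates Theorem B from
an $L^1$ result. In Section \ref{SectRat} one stationary process serves at all
scales. Here each $D_s$ comes with its own ergodic average, and we can sum
over $s$ only by interpolating with $L^2$.

\begin{thebibliography}{99}

\bibitem{Bishop} E. Bishop, {\it An upcrossing inequality with applications},
Michigan Math. J. {\bf 13} (1966), 1--13.

\bibitem{B3} J. Bourgain, {\it Pointwise ergodic theorems for arithmetic sets},
Publ. Math. IH\'ES {\bf 69} (1989), 5--45.

\bibitem{B1} J. Bourgain, {\it The Riesz--Raikov theorem and algebraic
numbers}, Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Israel
Math. Conf. Proc. {\bf 3} (1990), 1--45.

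\bibitem{B2} J. Bourgain, {\it Problems of almost everywhere convergence
related to harmonic analysis and number theory}, Israel J. Math. {\bf 71}
(1990), 97--127.

\bibitem{CF} C. Cuny and A. H. Fan, {\it Study of almost everywhere convergence
of series by means of martingale methods}, arXiv preprint (2015).

\bibitem{Erdos} P. Erd\H os, {\it On the strong law of large numbers}, Trans.
Amer. Math. Soc. {\bf 67} (1949), 51--56.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl,
{\it Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems {\bf 18}
(1998), 889--935.

\bibitem{KSZ} M. Kac, R. Salem and A. Zygmund, {\it A gap theorem}, Trans.
Amer. Math. Soc. {\bf 63} (1948), 235--243.

\bibitem{Lesigne} E. Lesigne, {\it Loi des grands nombres pour des sommes de
Riesz--Raikov multidimensionnelles}, Compositio Math. {\bf 110} (1998), 39--49.

\bibitem{Loot} J.-C. Lootgieter, {\it Le th\'eor\`eme de
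Riesz--Raikov--Bourgain pour un endomorphisme alg\'ebrique de $\R^p$}, Ann.
Inst. Fourier {\bf 57} (2007), 45--126.

\bibitem{Raikov} D. Raikov, {\it On some arithmetical properties of summable
functions}, Mat. Sbornik {\bf 1(43)} (1936), 377--384.

\bibitem{Renyi} A. R\'enyi, {\it Representations for real numbers and their
ergodic properties}, Acta Math. Acad. Sci. Hungar. {\bf 8} (1957), 477--493.

\bibitem{Riesz} F. Riesz, {\it Sur la th\'eorie ergodique}, Comment. Math.
Helv. {\bf 17} (1945), 221--239.

\bibitem{Rio} E. Rio, {\it Lois fortes des grands nombres presque s\^ures pour
les sommes de Riesz--Raikov}, Probab. Theory Related Fields {\bf 118} (2000),
342--348.

\bibitem{Rota} G.-C. Rota, {\it An ``Alternierende Verfahren'' for general
positive operators}, Bull. Amer. Math. Soc. {\bf 68} (1962), 95--102.

\bibitem{Schmidt} W. M. Schmidt, {\it The zero multiplicity of linear
recurrence sequences}, Acta Math. {\bf 182} (1999), 243--282.

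\bibitem{Weyl} H. Weyl, {\it \"Uber die Gleichverteilung von Zahlen mod. Eins},
Math. Ann. {\bf 77} (1916), 313--352.

\end{thebibliography}

\end{document}
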